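\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{On hyperbolic complete monotonicity for stable polynomials and $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
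\maketitle

\begin{abstract}
We prove that integrating variables out of a product of monomials and negative powers of stable polynomials gives a function which is {\it hyperbolically completely monotone} (HCM) in each remaining variable. More generally, we introduce a class of functions of several variables which contains these products, reduces to Bondesson's HCM class in one variable, and is closed under taking marginals. In the second part of the paper we deduce that for every size $N$, every $\beta>0$ and every HCM weight, a diagonal entry of the corresponding $\beta$-ensemble has an HCM density, and so is infinitely divisible. Letting $N\to\infty$ gives infinite divisibility of entropy maximizers at all temperatures. In particular, the infinite divisibility of the classical and of the free generalized inverse Gaussian laws are two extreme cases of one theorem.
\end{abstract}

\section{Introduction}

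There are two established ways of attaching a free counterpart to a classical probability law. The Bercovici--Pata bijection \cite{BP99} keeps the L\'evy--Khintchine triplet, so it preserves infinite divisibility by construction. The other way keeps the potential. It sends a density $Ce^{-V}$ to the probability measure $\mu_V$ which maximizes
\begin{equation}\label{eq:free}
\Sigma(\mu)-\int V\,\dd\mu,\qquad \Sigma(\mu)=\iint\log|x-y|\,\dd\mu(x)\dd\mu(y).
\end{equation}
Hasebe and Szpojankowski proposed the study of this map in the closing remark of \cite{HS19}, and Sakuma and Ueda \cite{SU25} named it the {\it potential correspondence}.

The definition of $\mu_V$ does not involve any convolution, so there is no evident reason for the map to respect infinite divisibility. In important examples it does. The potential
\begin{equation}\label{eq:gig}
V(x)=(1-p)\log x+ax+b/x,\qquad a,b>0,\ p\in\R,
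\end{equation}
gives the generalized inverse Gaussian (GIG) law, which is infinitely divisible \cite{BNH77}. Its image is the free GIG law \cite{Fer06}, which was shown in \cite{HS19} to be freely infinitely divisible and free regular. Related explicit families are treated in \cite{MU20,SU25}. The classical and free proofs have little in common: the former uses Bessel functions and the latter an explicit $R$-transform. On the classical side the general explanation is Bondesson's theorem \cite{Bon92}, by which every HCM density is that of a generalized gamma convolution (GGC) and hence infinitely divisible.

Between the two theories lie the $\beta$-ensembles, that is, the probability densities
\begin{equation}\label{eq:ens}
\frac1Z\prod_{i<j}|\lambda_i-\lambda_j|^{\beta}\prod_{i=1}^N w(\lambda_i),\qquad \lambda\in(0,\infty)^N .
\end{equation}
Let $(q_1,\dots,q_N)$ be an independent Dirichlet vector with all parameters equal to $\beta/2$, and put
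\begin{equation}\label{eq:M}
M=q_1\lambda_1+\dots+q_N\lambda_N .
\end{equation}
For $\beta=1,2,4$ this is a diagonal entry of the invariant random matrix with eigenvalues $\lambda_i$. For $N=1$ it has density $w/Z$, while for large $N$ its Laplace transform determines the $R$-transform of the spectrum \cite{GM05}.

We prove that {\it if $w$ is HCM, then $M$ has an HCM density, for every $N$ and every $\beta>0$} (Theorem \ref{thm:ens}). Infinite divisibility is therefore present at each finite size. It passes to the free limit, and also to the high temperature limits $\beta N\to2c$, whose convolutions \cite{BCG22,MP22} interpolate between $*$ and $\boxplus$ (Theorem \ref{thm:pot}).

The density of $M$ is an integral over $2N-2$ variables, and the main work is a general theorem on such integrals (Theorem \ref{thm:main}). Its simplest form is as follows. {\it If $P_1,\dots,P_r$ are real stable polynomials with nonnegative coefficients and $\gamma_k>0$, then
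\begin{equation}\label{eq:euler}
x\longmapsto\int_{(0,\infty)^m}\ \prod_{j=1}^m y_j^{p_j-1}\prod_{k=1}^r P_k(x,y)^{-\gamma_k}\,\dd y
\end{equation}
is HCM whenever it is finite.} In particular it has no zeros in $\C\setminus(-\infty,0]$. This is deduced from a closure property, similar to Pr\'ekopa's theorem for log-concave functions, of a class of functions of several variables. The same theorem shows that nonnegative quadratic forms are GGC under a large family of non-Gaussian laws.

The closest earlier work is Bondesson's. He proved that products and quotients of independent HCM variables are HCM \cite{Bon92}, and he developed a multivariate theory \cite{Bon09,Bon15} whose basic examples are products of negative powers of linear forms. We make no claim to the case of linear $P_k$. For \eqref{eq:ens} one needs determinants of arbitrary degree, and we do not see how to reach them by his hyperbolic substitution.

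Our proof finds, for each complex value of $x$, a contour along which the integrand has constant phase. It rests on the classical fact that a conformal map is convex when its boundary tangent turns in one direction. The conclusion of our Lemma \ref{lem:phase} has the same form as the key lemma of Ruscheweyh and Sheil-Small \cite{RS73}. Its hypothesis is the condition which confines complex Langevin dynamics to a strip; see \cite{AGS13}.

Section 2 collects facts on HCM functions and defines the multivariate class. Section 3 contains the theorem on marginals. Section 4 applies it to $\beta$-ensembles and to the potential correspondence.

\section{HCM functions and stable polynomials}

We first recall the one-variable theory, and then extend one of its characterizations to several variables.

\subsection{Basics of HCM functions}

A function $f\colon(0,\infty)\to(0,\infty)$ is {\it HCM} if for each $u>0$ the product $f(uv)f(u/v)$ is a completely monotone function of $v+1/v$. A law on $[0,\infty)$ is a {\it GGC} if it is a weak limit of laws of sums of independent gamma variables.

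\begin{rem}\label{rem:hcm}
We use the following results. The first two are from \cite[Chapters 3, 5 and 6]{Bon92}.
\begin{enumerate}[$1^o$]
\item A positive function $f$ is HCM if and only if it is a pointwise limit of functions
\begin{equation}\label{eq:basic}
Cx^{p}\prod_{k=1}^r(t_k+x)^{-\gamma_k},\qquad C,t_k,\gamma_k>0,\ p\in\R .
\end{equation}
Equivalently, $-xf'(x)/f(x)$ extends holomorphically to $\C\setminus(-\infty,0]$ with nonnegative imaginary part in the upper half-plane. The class is closed under products, positive powers, the substitution $x\mapsto1/x$, and positive pointwise limits.
\item A law on $[0,\infty)$ is a GGC if and only if its Laplace transform is HCM. Equivalently, the transform is
\begin{equation}\label{eq:thorin}
\exp\Big(-at-\int_{(0,\infty)}\log(1+tx)\,U(\dd x)\Big)
\end{equation}
with $a\geq0$ and a positive measure $U$. Such laws are selfdecomposable and infinitely divisible, their convolution roots are GGC, and the class is weakly closed.
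\item The product of two independent GGC variables is GGC \cite[Theorem 1]{Bon15}.
\end{enumerate}
\end{rem}

\subsection{A class of functions of several variables}

We work in homogeneous logarithmic coordinates $\zeta=(\zeta_0,\dots,\zeta_n)\in\C^{n+1}$. Put
\[
\osc\zeta=\max_j\im\zeta_j-\min_j\im\zeta_j,\qquad \Omega_n=\{\zeta:\osc\zeta<\pi\}.
\]
The domain $\Omega_n$ is convex.

\begin{defi}\label{def:class}
The class $\cS_n$ consists of the functions
\[
f(x_1,\dots,x_n)=\exp\big(-\Phi(0,\log x_1,\dots,\log x_n)\big),\qquad x\in(0,\infty)^n,
\]
where $\Phi$ is holomorphic on $\Omega_n$, real on $\R^{n+1}$, unchanged when the same complex number is added to all coordinates, and satisfies the following.
\begin{enumerate}[(S1)]
\item The gradient of $\Phi$ is bounded on $\{\osc\zeta\leq\omega\}$ for every $\omega<\pi$.
\item For $j=0,\dots,n$ we have $\im\partial_j\Phi(\zeta)\geq0$ whenever $\im\zeta_j=\max_k\im\zeta_k$.
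\end{enumerate}
We call $\Phi$ the {\it potential} of $f$. The class $\cH_n$ consists of the finite and strictly positive pointwise limits of sequences in $\cS_n$.
\end{defi}

By complex conjugation, (S2) also gives $\im\partial_j\Phi(\zeta)\leq0$ whenever $\im\zeta_j=\min_k\im\zeta_k$.

\begin{defi}
A real homogeneous polynomial $P(x_0,\dots,x_n)$ is {\it stable} if it does not vanish when all $\im x_j>0$.
\end{defi}

By homogeneity, a stable $P$ does not vanish when all $x_j$ lie in one open half-plane bounded by a line through $0$. We always choose its sign so that $P>0$ on the positive orthant. The main example is $\det(\sum_jx_jA_j)$, where the matrices $A_j$ are nonnegative definite with positive definite sum. An inhomogeneous polynomial with nonnegative coefficients and no zeros in the product of upper half-planes has a stable homogenization \cite[Theorem 4.5]{BBL09}, so the polynomials in \eqref{eq:euler} are covered.

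\subsection{Some properties of the class}

\begin{prop}\label{prop:class}
\begin{enumerate}[$1^o$]
\item The classes $\cS_n$ and $\cH_n$ contain the monomials $C\prod x_j^{p_j}$ with $C>0$ and $p_j\in\R$. They are closed under products, positive powers, permutations of variables and the addition of a variable on which the function does not depend.
\item If $P$ is stable and $\gamma>0$, then $P(1,x_1,\dots,x_n)^{-\gamma}\in\cS_n$.
\item $\cH_1$ is the class of HCM functions. Every $f\in\cH_n$ is HCM in each variable.
\item If $f\in\cH_n$, then $s\mapsto-\log f(e^{s_1},\dots,e^{s_n})$ is convex on $\R^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Part $1^o$ is immediate from the definition.

For $2^o$ let $d=\deg P$ and $x_j=e^{\zeta_j}$. The function $P(x)$ has no zeros on the convex set $\Omega_n$, so $\Phi=\log P(x)-d\zeta_0$ is well defined there. It has the required reality and invariance. Fix $\zeta$ with $\osc\zeta=\omega$, and let $K$ be the closed sector of opening $\omega$ spanned by $x_0,\dots,x_n$. Consider $P$ as a polynomial in the $j$th variable alone. If $u\notin-K$, then $u$ and $K\setminus\{0\}$ lie in a common open half-plane, so $u$ is not a root. The roots are therefore of the form $-\tau x_j$ with $\tau x_j\in K$, and
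\[
x_j\frac{\partial}{\partial x_j}\log P=\sum_\tau\frac1{1+\tau}.
\]
Each nonzero $\tau$ has $|\arg\tau|\leq\omega$, so $|1+\tau|\geq\cos(\omega/2)$. This gives (S1). If $\im\zeta_j$ is maximal, then $\im\tau\leq0$ for all $\tau$. This gives (S2).

For $3^o$, let $f\in\cS_n$ and keep all variables but $x_j$ positive. Then $\partial_j\Phi=-x_j\partial_{x_j}\log f$, so (S2) and Remark \ref{rem:hcm} $1^o$ show that $f$ is HCM in $x_j$. This passes to limits. Conversely, the functions \eqref{eq:basic} belong to $\cS_1$ by $1^o$ and $2^o$.

For $4^o$, let $H$ be the Hessian of a potential $\Phi$ at a real point $\zeta$. Its row sums vanish by invariance. Applying (S2) at $\zeta-\ii\ep e_k$ and letting $\ep\downarrow0$ gives $H_{jk}\leq0$ for $j\ne k$. So $H$ is the Laplacian matrix of a weighted graph and is nonnegative definite. Convexity also passes to limits.
\end{proof}

Pointwise convergence of finite convex functions is locally uniform. Hence $\cH_n$ is itself closed under positive pointwise limits. We also need the following standard consequence of convexity.

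\begin{lem}\label{lem:dom}
Let $\Phi_k$ be convex functions on $\R^m$ converging pointwise to a finite function $\Phi$ with $\int e^{-\Phi}<\infty$. Then there are $C,\delta>0$ such that $e^{-\Phi_k(s)}\leq Ce^{-\delta|s|}$ for all $s$ and all large $k$. The same bound holds for $\Phi$, and $\int e^{-\Phi_k}\to\int e^{-\Phi}$.
\end{lem}

\begin{proof}
The sublevel set $\{\Phi\leq\Phi(0)+2\}$ is convex, has interior points and has finite volume, so it lies in an open ball $|s|<R$. For large $k$ we have $\Phi_k\geq\Phi_k(0)+1$ on the sphere $|s|=R$. By convexity $\Phi_k(s)\geq\Phi_k(0)+|s|/R$ outside it. Inside it the convergence is uniform.
\end{proof}

\section{Marginals}

The next theorem lists the results of this section. The subsections below prove them in order.

\begin{thm}\label{thm:main}
\begin{enumerate}[$1^o$]
\item Let $f\in\cH_{n+m}$, and suppose that
\[
F(x)=\int_{(0,\infty)^m}f(x,y)\,\dd y
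\]
is finite for all $x\in(0,\infty)^n$. Then $F\in\cH_n$. If $f\in\cS_{n+m}$, then finiteness at one point suffices, and $F\in\cS_n$.
\item Let $P_1,\dots,P_r$ be stable, $\gamma_k>0$ and $p_j\in\R$. If
\[
\int_{(0,\infty)^m}\ \prod_{j=1}^m y_j^{p_j-1}\prod_{k=1}^r P_k(1,x,y)^{-\gamma_k}\,\dd y
\]
is finite for one $x\in(0,\infty)^n$, then it is HCM in each $x_i$. It extends to a holomorphic function without zeros on the product of $n$ upper half-planes.
\item Let $(Y_1,\dots,Y_n)$ have a density in $\cH_n$, and put $Y_0=1$. Then every ratio $Y_j/Y_i$ with $i\ne j$ has an HCM density, and $\sum_ja_jY_j$ is GGC for all $a_j\geq0$.
\item Let $Q,Q_1,\dots,Q_m$ be nonnegative quadratic forms on $\R^d$, and let $h_1,\dots,h_m$ be HCM with $h_k(0+)=1$. If a random vector $\xi$ has a density proportional to $\prod_kh_k(Q_k(\xi))$, then $Q(\xi)$ is GGC.
\end{enumerate}
\end{thm}

\begin{rem}
In $1^o$ it is not enough for $f$ to be HCM in each variable separately. The function $y^{3/2}e^{-x(y+1/y)}$ has this property. Its integral over $y$ is
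\[
2K_{5/2}(2x)=Cx^{-5/2}e^{-2x}(4x^2+6x+3),
\]
which has non-real zeros and so is not HCM.
\end{rem}

\subsection{Contours of constant phase}

The following lemma says that certain complex integrals behave like averages with respect to a probability measure.

\begin{lem}\label{lem:phase}
Let $S=\{\eta:\alpha_-\leq\im\eta\leq\alpha_+\}$ with $\alpha_-<\alpha_+$, and let $\Psi$ be holomorphic in a neighbourhood of $S$. Assume that
\begin{equation}\label{eq:edges}
\im\Psi'(\eta)\leq0\ \text{ if }\im\eta=\alpha_-,\qquad \im\Psi'(\eta)\geq0\ \text{ if }\im\eta=\alpha_+ .
\end{equation}
Assume also that $|e^{-\Psi(\eta)}|\leq g(\re\eta)$ on $S$, where $g$ is integrable and tends to $0$ at $\pm\infty$. Then
\[
Z=\int_{\R+\ii\alpha_-}e^{-\Psi(\eta)}\,\dd\eta\neq0 .
\]
Moreover, if $h$ is holomorphic near $S$ and bounded on $S$, then
\[
\frac1Z\int_{\R+\ii\alpha_-}h(\eta)e^{-\Psi(\eta)}\,\dd\eta
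\]
belongs to the closed convex hull of $h(S)$.
\end{lem}

\begin{proof}
Let $W$ be a primitive of $e^{-\Psi}$. It is locally biholomorphic. We first check that every point of $S$ has arbitrarily small neighbourhoods $U$ such that $W$ is injective on $U$ and $W(U\cap S)$ is convex.

Take for $U$ the local preimage of a small disc centred at the image of the point. At interior points there is nothing more to prove. The image $s\mapsto W(s+\ii\alpha_-)$ of the lower edge has tangent angle $-\im\Psi(s+\ii\alpha_-)$, which is nondecreasing by \eqref{eq:edges}. So this curve turns to the left, and locally the image of $S$ lies on its left. In suitable Cartesian coordinates, $W(U\cap S)$ is therefore the intersection of a disc with the epigraph of a convex function. The image of the upper edge turns to the right and has the image of $S$ on its right, so the same argument applies there.

For $R\geq1$ consider the rectifiable curves $\gamma$ in the rectangle $S\cap\{|\re\eta|\leq R\}$ which join its left side to its right side. Define their length as
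\[
\int_\gamma|e^{-\Psi(\eta)}|\,|\dd\eta| ,
\]
which is the Euclidean length of $W\circ\gamma$. The weight is continuous and positive on the rectangle. By the Arzel\`a--Ascoli theorem and lower semicontinuity of length there is a shortest curve $\gamma_R\colon[0,L_R]\to S$, which we parametrize by this length.

By minimality $\gamma_R$ meets the vertical sides only at its endpoints. Near any time in $(0,L_R)$ it thus lies in a neighbourhood $U$ as above which avoids the vertical sides. There $W\circ\gamma_R$ must be a straight segment, since otherwise a piece of it could be replaced by a chord of the convex set $W(U\cap S)$. Hence $(W\circ\gamma_R)'$ is locally constant on $(0,L_R)$, and so equals a constant $e^{\ii\vartheta}$. Consequently
\begin{equation}\label{eq:phase}
\int_{\gamma_R}he^{-\Psi}\,\dd\eta=e^{\ii\vartheta}\int_0^{L_R}h(\gamma_R(\tau))\,\dd\tau,\qquad
\int_{\gamma_R}e^{-\Psi}\,\dd\eta=e^{\ii\vartheta}L_R .
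\end{equation}
The quotient of these two integrals lies in the closed convex hull of $h(S)$.

Finally let $R\to\infty$. By Cauchy's theorem each integral in \eqref{eq:phase} differs from the integral over $[-R,R]+\ii\alpha_-$ by $O(g(R)+g(-R))$. Every $\gamma_R$ crosses the rectangle with $R=1$, so $L_R\geq L_1>0$. Thus $|Z|\geq L_1$, and the assertion about $h$ follows by passing to the limit.
\end{proof}

\subsection{Integrating out variables}

\begin{proof}[Proof of Theorem \ref{thm:main} $1^o$ and $2^o$]
Suppose first that $f\in\cS_{n+1}$ and $m=1$. Let $\Phi(\zeta,\eta)$ be the potential of $yf(x,y)$, where $\zeta\in\C^{n+1}$ and $\eta$ corresponds to $y$. By assumption there is a real $\zeta^0$ for which
\[
g(s)=e^{-\Phi(\zeta^0,s)}
\]
is integrable on $\R$. Since $\log g$ is Lipschitz by (S1), $g$ tends to $0$ at $\pm\infty$. Condition (S1) also shows that $\Phi(\zeta,\eta)-\Phi(\zeta^0,\re\eta)$ is bounded when $\zeta$ stays in a compact set and $\osc(\zeta,\eta)\leq\omega<\pi$.

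For $\zeta\in\Omega_n$ put $\alpha_-=\min_j\im\zeta_j$ and $\alpha_+=\max_j\im\zeta_j$, and define
\[
Z(\zeta)=\int_{\R+\ii\alpha}e^{-\Phi(\zeta,\eta)}\,\dd\eta,\qquad \alpha_+-\pi<\alpha<\alpha_-+\pi .
\]
By the preceding bound and Cauchy's theorem, the integral converges and does not depend on $\alpha$. It is holomorphic on $\Omega_n$ and positive on $\R^{n+1}$. It is unchanged when a constant is added to all $\zeta_j$, and $Z(0,\log x)=F(x)$.

Let $S$ be the strip $\alpha_-\leq\im\eta\leq\alpha_+$ and put $\Psi=\Phi(\zeta,\cdot)$. On the upper edge of $S$ the coordinate $\eta$ has maximal imaginary part, and on the lower edge it has minimal imaginary part. So \eqref{eq:edges} follows from (S2). Lemma \ref{lem:phase} now gives $Z(\zeta)\neq0$, and it shows that
\begin{equation}\label{eq:avg}
-\partial_j\log Z(\zeta)=\frac1{Z(\zeta)}\int_{\R+\ii\alpha_-}\partial_j\Phi(\zeta,\eta)\,e^{-\Phi(\zeta,\eta)}\,\dd\eta
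\end{equation}
lies in the closed convex hull of $\{\partial_j\Phi(\zeta,\eta):\eta\in S\}$. If $\alpha_-=\alpha_+$, then $\Psi$ is real on the line $S$ and both statements are obvious.

As $\Omega_n$ is convex, $-\log Z$ has a holomorphic branch which is real on $\R^{n+1}$. We check that it is a potential. For $\eta\in S$ we have $\osc(\zeta,\eta)=\osc\zeta$, so \eqref{eq:avg} obeys the same bound (S1) as $\partial_j\Phi$. If $\im\zeta_j=\alpha_+$, then $\im\zeta_j$ is also maximal among the coordinates of $(\zeta,\eta)$ for every $\eta\in S$. Thus $\im\partial_j\Phi(\zeta,\eta)\geq0$ throughout $S$, and \eqref{eq:avg} has nonnegative imaginary part. This is (S2), so $F\in\cS_n$.

For general $m$ and $f\in\cS_{n+m}$ we integrate one variable at a time. By Tonelli's theorem each partial integral is finite at some point, so the case $m=1$ applies at every step.

Now let $f\in\cH_{n+m}$ be the limit of $f_k\in\cS_{n+m}$. Fix $x$ and substitute $y_j=e^{s_j}$. By Proposition \ref{prop:class} $4^o$ and Lemma \ref{lem:dom}, the integrals $F_k(x)=\int f_k(x,y)\,\dd y$ are finite for large $k$ and converge to $F(x)$. Hence $F_k\in\cS_n$ for large $k$, and $F\in\cH_n$. This proves $1^o$.

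The integrand in $2^o$ belongs to $\cS_{n+m}$ by Proposition \ref{prop:class}, so the integral belongs to $\cS_n$. It is therefore HCM in each variable. It extends as claimed, because $(0,\log x)\in\Omega_n$ when all $\im x_j>0$.
\end{proof}

\subsection{Ratios, linear forms and quadratic forms}

\begin{proof}[Proof of Theorem \ref{thm:main} $3^o$]
Let $f$ be the density of $Y$. Definition \ref{def:class} is symmetric in the indices $0,\dots,n$, and the passage from $(Y_j)_{j\neq0}$ to $(Y_j/Y_i)_{j\ne i}$ has a monomial Jacobian. Hence the latter vector also has a density in $\cH_n$. Its marginal integrals are finite everywhere by Lemma \ref{lem:dom}, and they are HCM by $1^o$.

Next, the function
\[
\exp\Big(-\frac1x\sum_ja_jy_j\Big)=\lim_{k\to\infty}x^k\Big(x+\frac1k\sum_ja_jy_j\Big)^{-k}
\]
belongs to $\cH_{n+1}$. Multiplying it by $f(y)$ and applying $1^o$, we see that $\E\exp(-\sum_ja_jY_j/x)$ is HCM in $x$, and hence in $1/x$. By Remark \ref{rem:hcm} $2^o$ the sum is GGC.
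\end{proof}

For $n=1$ this is a new proof of Bondesson's theorem that HCM densities are GGC.

\begin{proof}[Proof of Theorem \ref{thm:main} $4^o$]
The class GGC is weakly closed, so we may multiply the density by $e^{-\ep|\xi|^2}$ and let $\ep\downarrow0$ at the end. Each $h_k$ is the Laplace transform of a GGC. It is thus a pointwise limit of finite products of functions $(1+tu)^{-\gamma}$, all bounded by $1$. By dominated convergence, after rescaling and repeating the forms $Q_k$, we may assume that $h_k(u)=(1+u)^{-\gamma_k}$.

Let $A,A_k$ be the matrices of $Q,Q_k$. Write each $h_k$ as a gamma integral and carry out the Gaussian integration over $\xi$. This gives
\[
\E e^{-xQ(\xi)}=C\int_{(0,\infty)^m}\det\Big(\ep I+xA+\sum_ky_kA_k\Big)^{-1/2}\prod_ky_k^{\gamma_k-1}e^{-y_k}\,\dd y .
\]
The integrand belongs to $\cH_{m+1}$, so the left side is HCM by $1^o$.
\end{proof}

Part $4^o$ applies, for instance, to densities proportional to $\exp(-\sum_k|\ell_k(\xi)|^\alpha)$ with linear forms $\ell_k$ and $0<\alpha\leq2$. It also applies to the gradient field with potential $\sqrt{1+u^2}$ on any finite connected graph, pinned at one vertex. The square of every increment of this field is infinitely divisible.

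\section{$\beta$-ensembles and the potential correspondence}

In this section we show that every $\beta$-ensemble with an HCM weight is described by a density in $\cH_{2N-1}$. We then let $N$ tend to infinity.

\subsection{Diagonal entries and continued fractions}

Let $\lambda$, $q$ and $M$ be as in \eqref{eq:ens} and \eqref{eq:M}. The measure $\sum_iq_i\delta_{\lambda_i}$ has a Stieltjes continued fraction
\begin{equation}\label{eq:cf}
\sum_{i=1}^N\frac{q_i}{1+t\lambda_i}=\cfrac{1}{1+\cfrac{tz_1}{1+\cfrac{tz_2}{\ddots\ \cfrac{}{1+tz_{2N-1}}}}}
\end{equation}
with positive coefficients $z_1,\dots,z_{2N-1}$, and $z_1=M$.

\begin{thm}\label{thm:ens}
Let $N\geq1$ and $\beta>0$, and let $w$ be an HCM function for which \eqref{eq:ens} can be normalized. Then each coefficient $z_k$ has an HCM density. In particular $M$ has an HCM density, so it is GGC, selfdecomposable and infinitely divisible.
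\end{thm}

\begin{rem}\label{rem:DE}
We use the bidiagonal model of Dumitriu and Edelman \cite[Section 3]{DE02}. Let $B$ be the lower bidiagonal $N\times N$ matrix with $B_{kk}=\sqrt{z_{2k-1}}$ and $B_{k+1,k}=\sqrt{z_{2k}}$, and let $J=BB^T$. If $\lambda_i$ are the eigenvalues of $J$ and $q_i$ are the squared first coordinates of its unit eigenvectors, then \eqref{eq:cf} holds. Suppose that the $z_k$ are independent gamma variables with scale $1$ and shapes
\[
p_{2k-1}=1+(N-k)\beta/2,\qquad p_{2k}=(N-k)\beta/2 .
\]
Then $\lambda$ has the law \eqref{eq:ens} with $w(x)=e^{-x}$, and $q$ is an independent Dirichlet vector with parameters $\beta/2$. Such models were used for general weights in \cite{KRV16}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:ens}]
Reweight the model of Remark \ref{rem:DE} by $\prod_iw(\lambda_i)e^{\lambda_i}$. Since $\sum_i\lambda_i=\operatorname{tr}J=\sum_kz_k$, the coefficients for the weight $w$ have a joint density proportional to
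\[
\prod_{k=1}^{2N-1}z_k^{p_k-1}\prod_{i=1}^Nw(\lambda_i).
\]
We pass to the masses and spring constants of the associated Stieltjes string. Put $y_0=1$ and define $y_1,\dots,y_{2N-1}$ by
\begin{equation}\label{eq:string}
z_{2k-1}=\frac{y_{2k-1}}{y_{2k-2}},\qquad z_{2k}=\frac{y_{2k-1}}{y_{2k}} .
\end{equation}
This change of variables is linear and invertible in logarithmic coordinates. So the density of $y$ is a monomial times $\prod_iw(\lambda_i)$.

Let $D=\operatorname{diag}(y_0,y_2,\dots,y_{2N-2})$ and $K=\operatorname{diag}(y_1,y_3,\dots,y_{2N-1})$. Let $T$ be the lower bidiagonal matrix whose nonzero entries are all $1$. Then $B=D^{-1/2}TK^{1/2}$, and therefore
\[
\prod_i\lambda_i=\frac{\det K}{\det D},\qquad \prod_i(t+\lambda_i)=\frac{\det(tD+TKT^T)}{\det D}.
\]
For $t>0$ the matrix $tD+TKT^T$ has the form $\sum_{j=0}^{2N-1}y_jA_j$, with $A_j$ nonnegative definite and $\sum_jA_j$ positive definite. Its determinant is thus a stable polynomial, while $\det D$ and $\det K$ are monomials.

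By Proposition \ref{prop:class}, $\prod_iw(\lambda_i)$ belongs to $\cS_{2N-1}$ as a function of $y$ when $w$ is of the form \eqref{eq:basic}. By Remark \ref{rem:hcm} $1^o$ it belongs to $\cH_{2N-1}$ for every HCM weight. So $y$ has a density in $\cH_{2N-1}$. Each $z_k$ is a ratio of two of the variables $y_j$ by \eqref{eq:string}, and Theorem \ref{thm:main} $3^o$ finishes the proof.
\end{proof}

For $\beta=2$ the theorem is a statement about orthogonal polynomials.

\begin{cor}
Let $n\geq1$, let $w$ be an HCM weight with finite moments of orders $0,\dots,2n$, and let $\pi_n$ be its monic orthogonal polynomial of degree $n$. Then the function
\[
x\longmapsto\int_x^\infty(y-x)^{n-1}\pi_n(y)w(y)\,\dd y
\]
is HCM.
\end{cor}

\begin{proof}
Take $N=n+1$ and $\beta=2$. Given $\lambda$, the density of $M$ is the $B$-spline
\[
n\sum_i\frac{(\lambda_i-x)_+^{n-1}}{\prod_{j\ne i}(\lambda_i-\lambda_j)} .
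\]
Integrate this against \eqref{eq:ens}. In the $i$th term, Heine's formula turns the integral over the other $n$ eigenvalues into a positive multiple of $\pi_n(\lambda_i)$. So the function in the statement is a positive multiple of the density of $M$.
\end{proof}

\subsection{Entropy maximizers at all temperatures}

From now on we assume that
\begin{equation}\label{eq:V}
e^{-V}\text{ is HCM and bounded},\qquad V(x)/\log x\to\infty\ \text{ as }x\to\infty .
\end{equation}
This includes all the potentials \eqref{eq:gig}. Let $H(\mu)$ denote Shannon's entropy. For $0\leq c<\infty$ let $\mu_{V,c}$ be the probability measure on $[0,\infty)$ which maximizes
\[
H(\mu)+c\,\Sigma(\mu)-(1+c)\int V\,\dd\mu ,
\]
and let $\mu_{V,\infty}=\mu_V$ be the maximizer of \eqref{eq:free}. Thus $\mu_{V,0}$ has density $Ce^{-V}$, and the potential correspondence sends the member $c=0$ of this family to the member $c=\infty$.

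\begin{rem}\label{rem:conv}
We recall the convolutions which belong to these values of $c$.
\begin{enumerate}[$1^o$]
\item Let $0<c<\infty$, and let $\mu$ be a law on $[0,\infty)$ with $\int\log(1+x)\,\dd\mu<\infty$. Its {\it Markov--Krein transform} $\cM_c\mu$ is the unique law on $[0,\infty)$ such that
\begin{equation}\label{eq:MK}
\int(1+sx)^{-c}\,\dd\cM_c\mu(x)=\exp\Big(-c\int\log(1+sx)\,\dd\mu(x)\Big),\qquad s>0 ;
\end{equation}
see \cite{CR90}. The high temperature convolution of \cite{BCG22,MP22} is defined by $\cM_c(\mu\boxplus_c\nu)=\cM_c\mu*\cM_c\nu$. Accordingly, we call $\mu$ {\it $\boxplus_c$-infinitely divisible} if for each $n$ there is a probability measure $\mu_n$ with $(\cM_c\mu_n)^{*n}=\cM_c\mu$. Whether $\boxplus_c$ always produces a probability measure is the subject of \cite{Mer26}; we do not need this.
\item Let $\mu$ be compactly supported, with Cauchy transform $G_\mu$ and $R$-transform $r_\mu(z)=G_\mu^{\langle-1\rangle}(z)-1/z$. It is {\it free regular} if
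\[
r_\mu(z)=\xi+\int_{(0,\infty)}\frac{x}{1-zx}\,\tau(\dd x)
\]
with $\xi\geq0$ and a positive measure $\tau$ such that $\int\min\{1,x\}\,\tau(\dd x)<\infty$. Such a law is freely infinitely divisible, with free L\'evy measure $\tau$; see \cite{AHS13}.
\end{enumerate}
\end{rem}

\begin{thm}\label{thm:pot}
Assume \eqref{eq:V}. For $0<c<\infty$ the law $\cM_c\mu_{V,c}$ is a GGC, and $\mu_{V,c}$ is $\boxplus_c$-infinitely divisible. The law $\mu_{V,0}$ is a GGC, and $\mu_{V,\infty}$ is free regular.
\end{thm}

For gamma weights, the first assertion follows from the explicit computation in \cite{NTT24}. For the potentials \eqref{eq:gig}, the two endpoints are the infinite divisibility theorems of \cite{BNH77} and \cite{HS19}.

\begin{rem}\label{rem:LDP}
In \eqref{eq:ens} take $w=e^{-\kappa V}$, where
\[
(\beta,\kappa)=(2c/N,\,1+c)\ \text{ if }0<c<\infty,\qquad(\beta,\kappa)=(2,N)\ \text{ if }c=\infty ,
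\]
and let $L_N=N^{-1}\sum_i\delta_{\lambda_i}$. We use the standard large deviation estimate for log-gases \cite{DLR20,GZ19}. The maximizer $\mu_{V,c}$ exists, is unique and integrates $V$. For each weak neighbourhood $U$ of it there is $\delta>0$ such that
\[
\mathbb P(L_N\notin U)\leq e^{-\delta\kappa N}
\]
for large $N$. Moreover $\mu_{V,\infty}$ has compact support \cite[Theorem I.1.3]{ST97}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
The case $c=0$ is Theorem \ref{thm:ens} with $N=1$. For $c>0$ use the ensembles of Remark \ref{rem:LDP}. Their weights are HCM, so the variables $M=M_N$ are GGC. Write $\mu=\mu_{V,c}$ and, for $s>0$,
\[
\Lambda_N(s)=\int\log(1+sx)\,\dd L_N(x),\qquad\Lambda(s)=\int\log(1+sx)\,\dd\mu(x).
\]

We first show that $\Lambda_N(s)\to\Lambda(s)$ in $L^1$. Let $Z(\kappa)$ be the normalizing constant for the weight $e^{-\kappa V}$, and note that $\beta N\leq2\kappa$. The inequality $|x-y|\leq(1+x)(1+y)$ gives $Z(\kappa/2)\leq e^{C\kappa N}$. Restricting to $[1,2]^N$ and using Jensen's inequality gives $Z(\kappa)\geq e^{-C\kappa N}$. By Jensen's inequality again,
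\[
\exp\Big(\frac{\kappa N}2\,\E\!\int V\,\dd L_N\Big)\leq\frac{Z(\kappa/2)}{Z(\kappa)}\leq e^{2C\kappa N}.
\]
So $\E\int V\,\dd L_N$ is bounded. Since $V$ is bounded below and $\log(1+sx)=o(V(x))$ at infinity, the claim follows from Remark \ref{rem:LDP}.

Let $\Gamma$ be a gamma variable of shape $N\beta/2$, independent of $(\lambda,q)$. Then the $\Gamma q_i$ are independent gamma variables of shape $\beta/2$. Computing $\E e^{-s\Gamma M_N}$ in two ways gives
\begin{equation}\label{eq:two}
\E(1+sM_N)^{-N\beta/2}=\E\exp\Big(-\frac{N\beta}2\Lambda_N(s)\Big).
\end{equation}

{\bf Case 1.} $0<c<\infty$.

The right side of \eqref{eq:two} converges to $e^{-c\Lambda(s)}$, which tends to $1$ as $s\downarrow0$. Hence the sequence $M_N$ is tight, and by \eqref{eq:MK} it converges in law to $\cM_c\mu$. This law is therefore a GGC.

Let $m_n$ be its $n$th convolution root, which is again a GGC. By Remark \ref{rem:hcm} $3^o$, the function $\psi(s)=\int(1+sx)^{-c}\,\dd m_n(x)$ is of the form \eqref{eq:thorin}. The integral defining $\psi$ shows that $-s\psi'(s)/\psi(s)\leq c$. Letting $s\to\infty$ we get $a=0$ and $|U|\leq c$, where $|U|$ is the total mass of $U$. So
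\[
\mu_n=U/c+(1-|U|/c)\delta_0
\]
is a probability measure with $\cM_c\mu_n=m_n$, as required.

{\bf Case 2.} $c=\infty$.

The right side of \eqref{eq:two} equals $\exp(-N\Lambda(s)+o(N))$. The lower bound is Jensen's inequality. For the upper bound, lower semicontinuity shows that $\Lambda_N(s)\geq\Lambda(s)-\ep$ when $L_N$ lies in a suitable neighbourhood of $\mu$, and the complementary event has probability at most $e^{-\delta N^2}$.

Put $\ell_N(t)=-N^{-1}\log\E e^{-NtM_N}$. This function is nonnegative, increasing and concave. By \eqref{eq:thorin} its derivative is a Stieltjes function, that is, a function of the form $\xi+\int_{[0,\infty)}(t+v)^{-1}\sigma(\dd v)$ with $\xi\geq0$ and $\sigma\geq0$. The left side of \eqref{eq:two} equals
\begin{equation}\label{eq:lap}
\frac{N^N}{(N-1)!}\int_0^\infty\exp\Big(-N\big(u-\log u+\ell_N(su)\big)\Big)\frac{\dd u}u .
\end{equation}
The numbers $\ell_N(1)$ are bounded. Otherwise the inequality $\ell_N(t)\geq\min\{t,1\}\ell_N(1)$ would make \eqref{eq:lap} decay faster than any exponential along a subsequence.

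Stieltjes functions which are bounded at one point form a compact family \cite[Chapter 2]{SSV12}. So along a subsequence $\ell_N$ converges locally uniformly on $(0,\infty)$ to a function $\ell$ whose derivative is a Stieltjes function. Laplace's method applied to \eqref{eq:lap}, with the tails controlled by $\ell_N\geq0$, gives
\[
\Lambda(s)=\min_{u>0}\big(u-1-\log u+\ell(su)\big).
\]
The minimizer satisfies $u+su\,\ell'(su)=1$, and it is unique because $t\ell'(t)$ is nondecreasing. Differentiating in $s$ gives $s\Lambda'(s)=su\,\ell'(su)=1-u$. Hence
\[
u=\int\frac{\dd\mu(x)}{1+sx},\qquad G_\mu(-1/s)=-su ,
\]
and for small $s$ we obtain
\[
r_\mu(-su)=-\frac1s+\frac1{su}=\ell'(su).
\]
Thus $r_\mu(z)=\xi+\int(v-z)^{-1}\sigma(\dd v)$ for small negative $z$. Since $r_\mu$ is analytic at $0$, the measure $\sigma$ has no atom there. The substitution $x=1/v$ gives the representation in Remark \ref{rem:conv} $2^o$.
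\end{proof}

\subsection{Remarks on the scope of the results}

The proof of Case 2 identifies the limit of $\ell_N'(t)$ as $r_\mu(-t)$. In this sense the free L\'evy measure of $\mu_V$ is the limit of the rescaled Thorin measures $U$ of a diagonal entry. This suggests why the analogy in \cite{HS19} holds for infinite divisibility but only partly for selfdecomposability. The GGC property of $M_N$ is used up in producing a positive free L\'evy measure, and it says nothing about the monotonicity which free selfdecomposability requires.

Theorem \ref{thm:ens} concerns scalar functions of the matrix. It cannot be strengthened to infinite divisibility of the matrix itself, which already fails for Wishart matrices. We have not been able to decide whether the trace $\sum_i\lambda_i$ is a GGC for every HCM weight. The coordinates \eqref{eq:string} do not reduce this question to Theorem \ref{thm:main}.

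\end{document}
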